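# Orbifold Data in Ribbon Categories and Their Gauging

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all 3-dimensional orbifold data in an arbitrary idempotent complete ribbon category $\mathcal C$, and the result of gauging them. Orbifold data are the same as separable spherical categories $\mathcal S$ of invertible dimension, equipped with a central functor from $\mathcal C$ and a generator. In particular, they are automatically unital. The gauged category is the centraliser of $\mathcal C$ in the Drinfeld centre of $\mathcal S$. No finiteness, semisimplicity or modularity is assumed. As applications we find the exact hypotheses under which equivariantisation is an orbifold, gauge finite 2-group symmetries, show that orbifolds preserve non-semisimple modularity, and decide when the gauging of a ribbon fusion category can be undone.

## 1 Introduction and Summary

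A finite group of surface defects in a 3-dimensional topological quantum field theory is gauged by filling spacetime with a foam of these defects. What matters in this procedure is that the result does not depend on the foam. Defect labels with this property are called an *orbifold datum*.

For the Reshetikhin–Turaev theory of a modular fusion category $\mathcal C$, an orbifold datum $\mathbb A$ is an algebraic structure in $\mathcal C$ [CRS], and the line defects of the gauged theory form a ribbon category $\mathcal C_{\mathbb A}$ [MR]. Both definitions make sense in every idempotent complete ribbon category. This raises two questions: which orbifold data exist, and what is $\mathcal C_{\mathbb A}$?

Carqueville and Haake [CH] answered the second question for the datum which comes from a $G$-crossed fusion category $\mathcal C_G^\times$, by proving
$$(\mathcal C_e)_{\mathbb A}\cong(\mathcal C_G^\times)^G. \tag{1.1}$$
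Heinrich, Plavnik, Runkel and Watkins [HPRW] independently proved (1.1) for additive $G$-crossed ribbon categories, assuming that $|G|$ is invertible and that every component contains an object of invertible dimension.

Local modules and Drinfeld centres arise from two other families of orbifold data [MR]. Following a suggestion of Penneys and Reutter, it was expected in [MR, Rem. 1.3] that $\mathcal C_{\mathbb A}$ is always an enriched centre in the sense of [KZ1]. Mulevičius [Mu] confirmed this for modular fusion categories, and showed that their orbifolds are precisely the Witt equivalent categories. He also showed that an orbifold datum can then be replaced by a unital one with equivalent $\mathcal C_{\mathbb A}$.

In the present paper we answer both questions for all ribbon categories. A *central category* is a monoidal category $\mathcal S$ with a braided functor $\mathcal C\to Z(\mathcal S)$. It is *spherical* if it is pivotal and has a two-sided trace with values in $\mathcal C$. It is *separable* if it has a *Kirby colour*, a weighted object which resolves every identity morphism. Its *dimension* is the value of a Kirby-coloured loop. Precise definitions are in Section 3.

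**Theorem 3.7.** Orbifold data in $\mathcal C$ correspond to spherical central categories with a chosen Kirby colour whose dimension is an invertible scalar. In particular, every orbifold datum has a unit.

**Theorem 5.1.** If $\mathbb A$ corresponds to $\mathcal S$, then
$$\mathcal C_{\mathbb A}\cong Z_{\mathcal C}(\mathcal S)$$
as ribbon categories, where $Z_{\mathcal C}(\mathcal S)$ is the centraliser of $\mathcal C$ in the Drinfeld centre of $\mathcal S$.

The case $\mathcal S=\mathcal C_G^\times$ is (1.1), and we obtain necessary and sufficient conditions for it (Theorem 4.1). For 2-group symmetries, [CH] constructs a candidate orbifold datum and expects that pivotal symmetries can be gauged. We prove this for symmetries coming from $G$-crossed ribbon fusion categories, and compute the result (Theorem 4.2).

We also show that a simple orbifold of a modular finite tensor category is modular, semisimple or not (Proposition 4.3). Finally, the inversion results of [CH] and [Mu] extend to the following criterion.

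**Theorem 4.5.** Gauging a simple orbifold datum in a ribbon fusion category can be undone by a second gauging if and only if it preserves the Frobenius–Perron dimension of the Müger centre.

Several of our tools are adapted from earlier work. Traces with values in $\mathcal C$ appear in [Sc, Sh2, HPT], and the calculus of dual bases and Kirby colours comes from Turaev–Viro theory. The auxiliary category in Section 3.4 is a variant of $\mathcal C^1_{\mathbb A}$ in [MR, Mu]. For fusion categories without pivotal structures, the relation between separable algebras and central categories is due to Décoppet [De]. There, as in [CM], the unit is part of the definition.

## 2 Background and Reminders

In this section we fix notation for Frobenius algebras and write the axioms of orbifold data as formulas.

All categories are additive and idempotent complete, and $\mathcal C$ is ribbon. The letters $U,V,W,K$ denote objects of $\mathcal C$, and we often omit $\otimes$ between objects. In the braiding $c_{U,V}$ the strand $U$ passes over $V$. The duality maps are
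$$\mathrm{ev}\colon X^*X\to\mathbb 1,\quad \mathrm{coev}\colon\mathbb 1\to XX^*,\quad \widetilde{\mathrm{ev}}\colon XX^*\to\mathbb 1,\quad \widetilde{\mathrm{coev}}\colon\mathbb 1\to X^*X.$$
We write $\mathrm{tr}_\ell$ and $\mathrm{tr}_r$ for left and right (partial) traces. The *mirror* of a string diagram is its reflection in a horizontal line, with barred and unbarred coupons exchanged.

### 2.1 Separable Frobenius Algebras

Let $(A,\mu,\eta,\Delta,\varepsilon)$ be a symmetric Frobenius algebra which is separable. This means that there is $w\colon\mathbb 1\to A$ with
$$\mu(\mu\otimes1)(1\otimes w\otimes1)\Delta\eta=\eta .$$
We also write $w$ for its action on any module.

For a right module $(M,r)$ and a left module $(N,\lambda)$ set
$$q=(r\otimes\lambda)(1\otimes\Delta\eta\otimes1)\in\mathrm{End}(MN).$$
Then $q=s\pi$, where $\pi\colon MN\to M\otimes_AN$ is the projection, and $\pi ws=1$. We *represent* a map $f$ between relative tensor products by $sf\pi$. Identities are then represented by $q$, and composition inserts $w$.

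Bimodules over such algebras form a pivotal 2-category [Mu, Sect. 3]. Duals are taken in $\mathcal C$. Mates are represented by mates in $\mathcal C$, and partial traces by partial traces in $\mathcal C$ with $w$ inserted in the enclosed region.

The category $A\text{-Mod}$ of left modules is a right $\mathcal C$-module category. We call $\mathcal C$-module functors *linear*. Every module is a retract of a free module $AU$. Hence evaluation at $A$ identifies linear endofunctors with the category ${}_A\mathcal C_A$ of bimodules, and multilinear functors in $n$ variables with $(A,A^{\otimes n})$-bimodules. Here the product of $A\otimes A$ uses $c_{A,A}$, as in [HPRW].

### 2.2 Orbifold Data

An $(A,A\otimes A)$-bimodule $T$ has three *faces*: the left action (face 0) and the right actions $r_1,r_2$ (faces 1 and 2). It defines a bilinear product and two families of bimodules,
$$M\odot N=T\otimes_{AA}(MN),\qquad L_M=M\odot-,\qquad R_N=-\odot N .$$
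Both $L_A$ and $R_A$ have underlying object $T$. Inserting $w$ on the remaining face gives endomorphisms $L_w$ and $R_w$ of them.

Let $\alpha,\bar\alpha\in\mathrm{End}(TT)$ represent bimodule maps $T\otimes_2T\to T\otimes_1T$ and $T\otimes_1T\to T\otimes_2T$. It helps to index copies of $T$ by the triangles of a tetrahedron and their faces by its edges, so that $\alpha\colon T_{013}T_{123}\to T_{023}T_{012}$. Set
$$\alpha'=(\mathrm{ev}\otimes1\otimes1)(1\otimes\alpha\otimes1)(1\otimes1\otimes\mathrm{coev})\colon\ T^*_{023}T_{013}\to T_{012}T^*_{123},$$
$$\alpha''=(1\otimes\widetilde{\mathrm{ev}}\otimes1)(1\otimes1\otimes c)(\alpha\otimes1\otimes1)(1\otimes\mathrm{coev}\otimes1)\colon\ T_{013}T^*_{012}\to T_{023}T^*_{123}. \tag{2.1}$$
Let $\bar\alpha',\bar\alpha''$ be their mirrors. In each source and target, the two factors are contracted along their common edge. Thus $\alpha''$ is contracted along faces 1 in the source and along faces 2 in the target.

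**Definition 2.1.** An *orbifold datum* is a tuple $\mathbb A=(A,w,T,\alpha,\bar\alpha,\phi)$, with $\phi\in\mathrm{End}(\mathbb 1)$ invertible, such that:

- **(O1)** The map $a\colon M\odot(N\odot N')\to(M\odot N)\odot N'$ represented by $\alpha$ satisfies the pentagon identity.
- **(O2)–(O7)** We have $\bar\gamma w\gamma=q$ and $\gamma w\bar\gamma=q$, for $\gamma=\alpha,\alpha',\alpha''$ in this order.
- **(O8)** In ${}_A\mathcal C_A$ we have $\mathrm{tr}_r(L_w)=\mathrm{tr}_\ell(R_w)=\mathrm{tr}_\ell(L_w)=\phi^{-1}$.

These are the 2–3 move, the six lens moves (one for each edge) and the three bubble moves. In $\mathcal C$, condition (O8) says that a $T$-loop with $w$ on two faces and an $A$-strand attached to the third equals $\phi^{-1}\varepsilon$.

The $\Delta$-separable data of [CRS, MR, HPRW] take this form on setting $w=\psi^2$ and multiplying the counit by $\psi^2$, as in [Mu]. We do not need $w$ to be invertible or a square. Our $\phi$ is $\phi^2$ in [CH].

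For $X\in{}_A\mathcal C_A$, call an isomorphism $\tau\colon X\otimes_AT\to T\otimes_iX$ *rotatable* if its mate under $X\dashv X^*$ is inverse to the mate of $\tau^{-1}$ under $X^*\dashv X$.

**Definition 2.2** ([MR]). An object of $\mathcal C_{\mathbb A}$ is a bimodule $X$ with bilinear natural isomorphisms
$$\tau_1\colon X(M\odot N)\to X(M)\odot N,\qquad \tau_2\colon X(M\odot N)\to M\odot X(N).$$
They make $X$ a right module functor (T1) and a left module functor (T3) over $(A\text{-Mod},\odot)$, and these two structures commute (T2). Conditions (T4) and (T5) are the invertibility of $\tau_i$. Conditions (T6) and (T7) require $\tau_i$ to be rotatable.

Morphisms are bimodule maps which commute with $\tau_1,\tau_2$. The monoidal and pivotal structures are those of bimodules. The braiding is $\phi$ times the right partial trace over $T$ of
$$XY(M\odot N)\xrightarrow{\tau_1^Y}X(YM\odot N)\xrightarrow{\tau_2^X}YM\odot XN\xrightarrow{(\tau_1^Y)^{-1}}Y(M\odot XN)\xrightarrow{(\tau_2^X)^{-1}}YX(M\odot N). \tag{2.2}$$
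The datum $\mathbb A$ is *simple* if the unit of $\mathcal C_{\mathbb A}$ is simple.

**Lemma 2.3.**

1. Let $F$ be a pivotal functor into ${}_A\mathcal C_A$. Isomorphisms $\tau^Z\colon F(Z)\otimes_AT\to T\otimes_iF(Z)$ which are natural and monoidal in $Z$ are rotatable.
2. Assume (O2) and (O3). Then (O4) and (O5) hold iff $\tau_1=a$ on $L_A$ is rotatable, and also iff $\tau_2=a^{-1}$ on $R_A$ is rotatable.

*Proof.* (1) Naturality with respect to the four duality maps identifies the two mates with $(\tau^{Z^*})^{-1}$ and $\tau^{Z^*}$.

(2) For $R_A$ the mates are represented by $\bar\alpha'$ and $\alpha'$. For $L_A$ they are represented by the transposes of $\alpha'$ and $\bar\alpha'$. ∎

## 3 Orbifold Data and Spherical Central Categories

In this section we classify orbifold data. Section 3.1 develops a calculus of dual bases, and Section 3.2 states the classification. Its two directions are proved in Sections 3.3 and 3.4.

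### 3.1 Traces and Kirby Colours

**Definition 3.1.** Let $\mathcal M$ be a right $\mathcal C$-module category.

A *trace* on $\mathcal M$ is a family of maps $t=t_X\colon\mathcal M(XU,XV)\to\mathcal C(U,V)$. They commute with composition by morphisms of $\mathcal C$ and with $-\otimes1_W$. For $f\colon XU\to YV$ and $g\colon Y\to X$ they satisfy
$$t_X((g\otimes1)f)=t_Y(f(g\otimes1)),\qquad t_{XW}=\mathrm{tr}^W_\ell\circ t_X. \tag{3.1}$$

A *basis* of a pair $(X,Y)$ consists of $b\colon XK\to Y$ and $\bar b\colon Y\to XK$ such that, for all $f\colon XU\to Y$ and $g\colon Y\to XV$,
$$t(\bar bb)=1_K,\qquad f=b\,(1\otimes t(\bar bf)),\qquad g=(1\otimes t(gb))\,\bar b. \tag{3.2}$$

A *Kirby colour* is an object $P$ with $w\in\mathrm{End}(P)$ such that every pair $(P,Y)$ has a basis, and
$$b\,(w\otimes1)\,\bar b=1_Y. \tag{3.3}$$

By (3.2), $K$ is the internal Hom $[X,Y]$, and bases are unique up to unique isomorphism. By (3.1), bending the legs in $\mathcal C$ transposes the pairing $t(gf)$. Hence $b^\vee=(1\otimes\widetilde{\mathrm{ev}})(\bar b\otimes1)\colon YK^*\to X$ and its mirror $\bar b^\vee$ form a basis of $(Y,X)$.

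The basic example is $A\text{-Mod}$ with its *canonical trace* $t_M(f)=\mathrm{tr}^M_\ell(f(w\otimes1))$. Separability gives $t_A(f)=(\varepsilon\otimes1)f(\eta\otimes1)$. It follows that the action and coaction of $M$ form a basis of $(A,M)$, with $\bar bb=q$. Right multiplication by $w$ makes $A$ a Kirby colour.

**Lemma 3.2.** If $\mathcal M$ has a trace and a Kirby colour $(P,w)$, then $A=[P,P]$ is a separable symmetric Frobenius algebra. The functor $[P,-]\colon\mathcal M\to A\text{-Mod}$ is a linear equivalence which preserves traces.

*Proof.* Let $r\colon PA\to P$ be the basis map, and put $\varepsilon=t_P(r)$. Since $r$ and $r^\vee$ are both bases of $(P,P)$, the map
$$t(\bar r^\vee r)=(\varepsilon\mu\otimes1)(1\otimes\mathrm{coev})\colon A\to A^*$$
is invertible. So $A$ is Frobenius. Applying (3.1) to $t_P(r(r\otimes1))$ gives $\varepsilon\mu=\mathrm{tr}^A_\ell(\varepsilon\mu\otimes1_A)$, which is symmetry. Now $\bar r=(r\otimes1)(1\otimes\Delta\eta)$ by (3.2), so (3.3) for $Y=P$ is separability.

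The functor $[P,-]$ sends $PU$ to $AU$ and is fully faithful on such objects. On both sides every object is a retract of one of these, so the functor is an equivalence. The traces agree on $P$, and hence everywhere by (3.1). ∎

Such a trace is *non-degenerate*: if $\kappa\in\mathrm{End}(X)$ satisfies $t_X(f(\kappa\otimes1))=t_X(f)$ for all $f$, then $\kappa=1$. Indeed, take $f=\bar bb$ for a basis of $(X,P)$. Then $b(\kappa\otimes1)=b$ by (3.2), so $\bar b^\vee\kappa=\bar b^\vee$. The map $\bar b^\vee$ is split monic by (3.3).

**Lemma 3.3.** Let $b_1\colon XK_1\to P$ and $b_2\colon PK_2\to Y$ be bases. Call $x=b_2(b_1\otimes1)$ a *tree*, and let $\bar x$ be its mirror. With the natural $A$-actions on $K_1$ and $K_2$, we have
$$t(\bar xx)=q,\qquad f=x\,(1\otimes w\,t(\bar xf))\quad\text{for all } f\colon XU\to Y. \tag{3.4}$$

*Proof.* The first identity holds because $\bar b_2b_2=q$, because $b_1$ is a map of right $A$-modules, and because $t(\bar b_1b_1)=1$. For the second, write $f=b_2(w\otimes1)\bar b_2f$. After bending $K_2$, (3.2) gives $\bar b_2f=(b_1\otimes1)(1\otimes t(\bar xf))$. ∎

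### 3.2 Spherical Central Categories

A *central category* is a monoidal category $\mathcal S$ with a braided functor $\iota\colon\mathcal C\to Z(\mathcal S)$. We write $U$ for $\iota(U)$, and $\sigma_{X,U}\colon XU\to UX$ for the half-braiding. Thus strands of $\mathcal C$ pass under those of $\mathcal S$.

Equivalently, $\mathcal S$ is a $\mathcal C$-module category with a bilinear tensor product whose associator and unitors are multilinear (cf. [BJS, Sect. 3]). In this description $\iota(U)=\mathbb 1U$, and $\sigma$ compares the two linear structures of the product.

**Definition 3.4.** A central category is *spherical* if $\mathcal S$ and $\iota$ are pivotal and $\mathcal S$ has a trace such that, for all $f\colon XYU\to XYV$,
$$t_{XY}(f)=t_Y(\mathrm{tr}_\ell^Xf), \tag{L}$$
$$t_{XY}(f)=t_X\big(\mathrm{tr}_r^Y((1\otimes\sigma)f(1\otimes\sigma^{-1}))\big). \tag{R}$$
It is *separable* if it has a Kirby colour.

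The *relative centre* $Z_{\mathcal C}(\mathcal S)$ consists of objects $Z$ with half-braidings $\beta_X\colon ZX\to XZ$ such that $\beta_U=\sigma_{Z,U}$ for all $U\in\mathcal C$. Its braiding is given by $\beta$. In other words, it is the centraliser of $\iota(\mathcal C)$ in $Z(\mathcal S)$ with reversed braiding.

To give a trace as in Definition 3.4, it suffices to give $E=t_{\mathbb 1}$. This map must commute with composition by morphisms of $\mathcal C$ and with $-\otimes1_W$, and satisfy
$$E(\mathrm{tr}_\ell^Xf)=E(\mathrm{tr}_r^X(\sigma f\sigma^{-1}))\qquad\text{for all } f\colon XU\to XV. \tag{3.5}$$
Naturality of $\sigma$ then shows that $E$ also commutes with $1_W\otimes-$, and one sets $t_X=E\circ\mathrm{tr}^X_\ell$.

Condition (L) says that bending a leg on the left, from $(X,ZY)$ to $(Z^*X,Y)$, preserves the pairing $t(gf)$. Hence it preserves bases. Condition (R) says the same about bending on the right, from $(X,YZ)$ to $(XZ^*,Y)$, with $Z^*$ passing over the legs in $\mathcal C$.

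**Lemma 3.5.** Let $(P,w)$ and $(P',w')$ be Kirby colours, and let $b$ be a basis of $(PP',X)$. Then for $g\in\mathrm{End}(P)$ and $g'\in\mathrm{End}(P')$,
$$b(g\otimes w'\otimes1)\bar b=\mathrm{tr}_r(g)\otimes1_X,\qquad b(w\otimes g'\otimes1)\bar b=1_X\otimes\mathrm{tr}_\ell(g').$$
The first identity uses only (L), and the second only (R).

*Proof.* Bend $b$ into a basis of $(P',P^*X)$ or of $(P,XP'^*)$, respectively, and apply (3.3). ∎

Taking $X=\mathbb 1$ shows that
$$\dim\mathcal S:=\mathrm{tr}_r(w)=\mathrm{tr}_\ell(w)\in\mathrm{End}_{\mathcal S}(\mathbb 1)$$
is independent of the Kirby colour.

**Lemma 3.6.** Suppose that $A\text{-Mod}$ is a central category with a pivotal structure. The canonical trace satisfies (L) iff the monoidal functor $L$ into ${}_A\mathcal C_A$ is pivotal. It satisfies (R) iff the anti-monoidal functor $R$ is pivotal.

*Proof.* The partial trace of ${}_A\mathcal C_A$ satisfies $t_{X\otimes_AM}(f)=t_M(\mathrm{tr}_\ell^Xf)$, since both sides are the same diagram in $\mathcal C$. For $X=L_Z$, the partial trace defined by the pivotal structure of $A\text{-Mod}$ differs from this one by an automorphism of $L_Z$. This automorphism is trivial iff $L$ is pivotal at $Z$. Non-degeneracy, with $M=A$, gives the claim. The argument for $R$ is the same. ∎

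**Theorem 3.7.** Let $\mathcal C$ be a ribbon category, and let $\phi\in\mathrm{End}_{\mathcal C}(\mathbb 1)$ be invertible.

1. Let $\mathcal S$ be a spherical central category with Kirby colour $(P,w)$ and $\dim\mathcal S=\phi^{-1}$. Then $A=[P,P]$, $T=[P,PP]$ and the associator of $\mathcal S$ form an orbifold datum $\mathbb A_{\mathcal S}$ with this $w$ and $\phi$.
2. For every orbifold datum $\mathbb A$, the product $\odot$ has a unit. There is a unique pivotal structure which makes $A\text{-Mod}$, with its canonical trace, a spherical central category $\mathcal S_{\mathbb A}$. It has Kirby colour $(A,w)$ and dimension $\phi^{-1}$.
3. These constructions are mutually inverse, up to isomorphism of orbifold data and structure-preserving equivalence of categories.

### 3.3 From Categories to Orbifold Data

We prove part (1). By Lemma 3.2 we may take $\mathcal S=A\text{-Mod}$ and $P=A$. The tensor product is bilinear, so it is $\odot$ for $T=[P,PP]$. The associator and its inverse give $\alpha$ and $\bar\alpha$, and (O1)–(O3) hold.

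By Lemma 3.6 the functors $L$ and $R$ are pivotal. So (O8) follows from $\dim\mathcal S=\phi^{-1}$. The associator is natural and monoidal in its first argument, so (O4) and (O5) follow from Lemma 2.3.

It remains to prove (O6) and (O7). Let $v\colon PT\to PP$ be the basis map. Bending its second or its first output gives bases
$$v_1\colon PP^*T\to P,\qquad v_2\colon P^*PT\to P .$$
The action of $A$ on the target of $v_i$ induces the action $r_i$ on $T$. Consider the maps $PTT\to PPP$ given by
$$x=(1\otimes v)(v\otimes1),\qquad y=(v\otimes1)(1\otimes\sigma_{P,T})(v\otimes1).$$
They are the trees $v(v_2\otimes1)$ and $v(v_1\otimes1)$, each with one leg bent. They identify $[P,PPP]$ with $T\otimes_2T$ and with $T\otimes_1T$, respectively. So $x=y(1\otimes w\alpha)$ by the definition of $\alpha$, and (3.4) gives
$$\alpha=t(\bar yx).$$
Likewise $\bar\alpha=t(\bar xy)$.

Next consider two further trees, where the subscripts only indicate positions:
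$$x_1=v_1^\vee(v_1\otimes1)\colon\ P_{03}P_{13}^*\,T_{013}T^*_{012}\to P_{02}P_{12}^*,$$
$$x_2=v_2^\vee(v_2\otimes1)\colon\ P_{02}^*P_{03}\,T_{023}T^*_{123}\to P_{12}^*P_{13}.$$
Let $z$ be $x_1$ with $P_{02}$ bent on the left and $P_{13}^*$ bent on the right. Then $z$ has the same outer legs as $x_2$, and (3.4) holds for $z$ as well. We claim that
$$t(\bar x_2z)=\alpha'',\qquad t(\bar zx_2)=\bar\alpha''. \tag{3.6}$$

By (L) we may first close $P_{02}^*$. Then $t(\bar x_2z)$ is the trace over $P_{03}$ of
$$P_{03}T_{013}T^*_{012}\xrightarrow{v}P_{01}P_{13}T^*_{012}\xrightarrow{\sigma}P_{01}T^*_{012}P_{13}\xrightarrow{v_1^\vee}P_{02}P^*_{12}P_{13}\xrightarrow{\bar v_2^\vee}P_{02}P_{23}T^*_{123}\xrightarrow{\bar v}P_{03}T_{023}T^*_{123}.$$
The cup on $P_{12}$ inside $v_1^\vee$ cancels the cap inside $\bar v_2^\vee$. The four vertices are then connected as in $\bar yx$. The leg $T_{123}$ is created by $\mathrm{coev}$, and the leg $T_{012}$ is joined to the incoming $T^*_{012}$ by $\widetilde{\mathrm{ev}}$.

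This last strand passes under $P_{13}$. Slide it under the vertex $123$, using naturality of $\sigma$. It now passes under $P_{23}$, as it does in $\bar y$, and under $T^*_{123}$, which is the braiding in (2.1). This proves the first identity in (3.6). The mirror computation proves the second.

Now (3.4) gives
$$\bar\alpha''w\alpha''=t\big(\bar z\,x_2\,(1\otimes w\,t(\bar x_2z))\big)=t(\bar zz)=q .$$
Exchanging $z$ and $x_2$ gives $\alpha''w\bar\alpha''=q$. ∎

### 3.4 From Orbifold Data to Categories

We prove part (2). Put $\mathcal S=A\text{-Mod}$, with its associative but so far non-unital product $\odot$. Let $\mathcal E$ be the monoidal category of bimodules $X$ with an invertible $\tau_1$ satisfying (T1).

By (O1)–(O3), $L$ is a functor $\mathcal S\to\mathcal E$ which is compatible with products and associators. Moreover, $\tau_1$ gives isomorphisms in $\mathcal E$
$$X\otimes_AL_M\cong L_{X(M)}. \tag{3.7}$$

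**Step 1: $L$ is fully faithful.** Modules are retracts of free modules, and legs in $\mathcal C$ can be bent. So it suffices to consider module maps $A\to AV$. These are given by $f\colon\mathbb 1\to AV$, and
$$L_f=(r_1\otimes1)(1\otimes f)\colon T\to TV .$$
Precompose $L_f$ with $r_1$, and close $T$ on the left with $w$ on faces 0 and 2. By (O8) the result is $\phi^{-1}(\varepsilon\mu\otimes1)(1\otimes f)$, which determines $f$. So $L$ is faithful.

Let $\xi\colon T\to TV$ be any morphism $L_A\to L_{AV}$ in $\mathcal E$. It commutes with the actions on faces 0 and 2, and
$$(1\otimes\xi)\,\alpha=(\alpha\otimes1)(1\otimes c^{-1}_{T,V})(\xi\otimes1).$$
Bend this identity as in (2.1), with $V$ passing under all other strands. We obtain
$$(\alpha''\otimes1)(1\otimes\xi')=(\alpha''\otimes1)(1\otimes c^{-1}_{T^*,V})(\xi\otimes1),$$
where $\xi'\colon T^*\to T^*V$ is the transpose of $\xi$. Composing with $\bar\alpha''w\otimes1$ and using (O6) replaces $\alpha''$ on both sides by the map $q$ which joins the two faces 1.

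Now close $T^*$ on the right, over $V$, with $w$ on its faces 0 and 2. On the right-hand side the loop is a bubble, so (O8) gives $\phi^{-1}\xi$. On the left-hand side the open strand $T$ is touched only by $r_1$, so the result is $L_f$ for some $f$. Hence $\xi=L_{\phi f}$.

**Step 2: the unit.** By Lemma 2.3, $L_A$ is rotatable. This property passes to $L_{AU}=L_A\otimes U$ and to retracts, so every $L_M$ is rotatable.

If $X\in\mathcal E$ is rotatable, its mates make $X^*$ an object of $\mathcal E$ for which all four duality maps are morphisms in $\mathcal E$. Therefore $\mathrm{tr}_\ell(L_w)=\phi^{-1}$ exhibits the unit of $\mathcal E$ as a retract of $L_A^*\otimes_AL_A$. This object is of the form $L_N$ by (3.7).

By Step 1 and idempotent completeness, the unit of $\mathcal E$ is $L_I$ for some $I\in\mathcal S$. Then $X\cong L_{X(I)}$ for all $X\in\mathcal E$, so $L$ is an equivalence and $I$ is a unit for $\odot$. The unitors are obtained from $L_I\cong\mathbb 1$ and the associator, so they are linear. Thus $\mathcal S$ is a central category.

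**Step 3: two pivotal structures.** By Step 2 every object of $\mathcal E$ is rotatable. So $\mathcal S$ is rigid and has a pivotal structure $j$ for which $L\colon\mathcal S\to{}_A\mathcal C_A$ is pivotal.

Since $\mathcal S$ has a unit, $R$ is an equivalence onto the analogue of $\mathcal E$ defined with $\tau_2$. Its objects are again rotatable by Lemma 2.3. This gives a pivotal structure $j'$ for which $R$ is pivotal. By Lemma 3.6, the canonical trace satisfies (L) for $j$ and (R) for $j'$.

For objects $\iota(W)$, equation (3.1) expresses $t_{\iota(W)}$ through $t_I$ and the left partial trace of $\mathcal C$. As $\mathcal C$ is ribbon, one may use the right partial trace instead. By non-degeneracy, both $j$ and $j'$ therefore restrict to the pivotal structure of $\mathcal C$.

**Step 4: $j=j'$.** Let $\kappa$ be the monoidal automorphism of $\mathrm{id}_{\mathcal S}$ with $\mathrm{tr}_r^{j'}(g)=\mathrm{tr}_r^{j}(\kappa g)$ for all endomorphisms $g$. It is trivial on $\iota(\mathcal C)$.

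Put $P=A$, and let $b$ be a basis of $(PP,X)$. Naturality and monoidality give $\kappa_Xb=b(\kappa_P\otimes\kappa_P\otimes1)$. By Lemma 3.5,
$$\mathrm{tr}_r^j(\kappa w)\otimes1_X=b(\kappa w\otimes w\otimes1)\bar b=\kappa_X\,b(w\otimes\kappa^{-1}w\otimes1)\bar b=\kappa_X\big(1_X\otimes\mathrm{tr}_\ell^{j'}(\kappa^{-1}w)\big).$$
The left-hand side is $\phi^{-1}1_X$, because $\mathrm{tr}_r^{j'}(w)$ corresponds to $\mathrm{tr}_\ell(R_w)$ in (O8). Taking $X=I$ shows that $\mathrm{tr}_\ell^{j'}(\kappa^{-1}w)=\phi^{-1}$. Hence $\kappa_X=1$ for all $X$.

Thus $\mathcal S$ is spherical, and its dimension is $\phi^{-1}$ by (O8). The pivotal structure is unique by Lemma 3.6, since $L$ is faithful. This proves part (2).

Both constructions transport the product and the associator along the equivalence of Lemma 3.2. These determine the unit and the central structure, and the trace determines the pivotal structure. This proves part (3). ∎

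## 4 Symmetries and Their Gauging

In this section we apply the classification together with the equivalence $\mathcal C_{\mathbb A}\cong Z_{\mathcal C}(\mathcal S_{\mathbb A})$. The latter is proved in Section 5, independently of the present section. We call a central category *gaugeable* if it is equivalent, as a central category, to some $\mathcal S_{\mathbb A}$.

### 4.1 0-form Symmetries

Let $G$ be a finite group, and let $\mathcal C_G^\times=\bigoplus_g\mathcal C_g$ be a $G$-crossed ribbon category with $\mathcal C_e=\mathcal C$. Its crossed braiding is $c_{X,Y}\colon XY\to Y\rho_h(X)$ for $Y\in\mathcal C_h$. It is a central category with $\sigma_{X,U}=c_{X,U}$.

**Theorem 4.1.** Suppose that $|G|$ is invertible, and that each $\mathcal C_g$ contains an object $m_g$ with an endomorphism $w_g$ of trace 1. Then $\mathcal C_G^\times$ is gaugeable, and $\mathcal C_{\mathbb A}\cong(\mathcal C_G^\times)^G$ as ribbon categories. If $\mathrm{End}(\mathbb 1)$ is a field and all $\mathcal C_g$ are non-zero, both hypotheses are necessary for gaugeability.

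*Proof.* Take $E=\mathrm{id}$. To check (3.5), pull the arc which closes a homogeneous $X$ over the coupon $f$. Passing over $f$ does not change $f$, and the two resulting curls cancel by the ribbon axiom.

Let $P=\bigoplus m_g$ and $w=\bigoplus w_g$. For $Y\in\mathcal C_g$, a basis of $(P,Y)$ is given by
$$K=m_g^*Y,\qquad b=\widetilde{\mathrm{ev}}\otimes1_Y,\qquad \bar b=\mathrm{coev}\otimes1_Y.$$
The left-hand side of (3.3) is $\mathrm{tr}_r(w_g)1_Y$. So $(P,w)$ is a Kirby colour, and the dimension is $|G|$. Theorem 3.7 gives an orbifold datum.

Conversely, for any spherical structure $E$ is a non-zero multiple of the identity, and we may rescale it. Every candidate $(P,w)$ decomposes by degree as above. The same computation then forces $\mathrm{tr}_r(w_g)=1$, and the dimension is $|G|$. A change of pivotal structure only multiplies $w_g$ by an automorphism. This proves necessity.

It remains to identify the relative centre. An equivariant object $(Z,u)$ has the half-braiding $\beta_Y=(1\otimes u_h)c_{Z,Y}$ for $Y\in\mathcal C_h$.

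Conversely, let $(Z,\beta)\in Z_{\mathcal C}(\mathcal C_G^\times)$. The maps $\gamma_Y=\beta_Yc_{Z,Y}^{-1}$ are natural in $Y\in\mathcal C_h$ and satisfy $\gamma_{UY}=1_U\otimes\gamma_Y$. Put $m=m_h$ and $s=(1\otimes w_h)\widetilde{\mathrm{coev}}$, so that $\mathrm{ev}\circ s=1$. Since $Ym^*\in\mathcal C$, naturality with respect to $1\otimes\mathrm{ev}\colon Ym^*m\to Y$ gives
$$\gamma_Y=1_Y\otimes u_h,\qquad u_h=(\mathrm{ev}\otimes1)(1\otimes\gamma_m)(s\otimes1).$$
The identity functor is a retract of $m^*m\otimes-$, so $m\otimes-$ is faithful and reflects isomorphisms. Hence $u_h$ is invertible, multiplicativity of $\beta$ is the equivariance condition on $u$, and the two notions of morphism agree. The monoidal, braided and pivotal structures are given by the same formulas on both sides. ∎

The choice $w_g=\dim(m_g)^{-1}$ gives the datum of [CRS, CH, HPRW], and hence (1.1).

The trace condition can fail. The symplectic fermion categories [DR] are $\mathbb Z_2$-graded ribbon categories, hence $\mathbb Z_2$-crossed with trivial action. Their odd objects are projective while the unit is not, so all traces in the odd part vanish. These symmetries are not gaugeable.

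### 4.2 2-group Symmetries

We now work with fusion categories over $\mathbb C$. A finite crossed module $\partial\colon H\to G$ defines a discrete $G$-crossed braided category $\underline H$, with $h$ in degree $\partial h$. We consider a $G$-crossed ribbon fusion category $\mathcal C_G^\times$ with non-zero components, together with a $G$-crossed braided functor
$$J\colon\underline H\to\mathcal C_G^\times .$$
This defines a 2-group symmetry of $\mathcal C=\mathcal C_e$ in the sense of [CH]. See [JPR] for the translation into 3-functors.

The object $B=\bigoplus_hJ_h$ is a commutative Frobenius algebra in $(\mathcal C_G^\times)^G$ with $\mu\Delta=1$. Its product is the monoidal structure of $J$, and its coproduct is $|H|^{-1}$ times the sum of the inverse structure maps. It is symmetric when $J$ is pivotal, that is, when all $\dim J_h=1$; compare [CH, Sect. 3].

Let $\mathcal S_J$ be the category of $B$-modules in $\mathcal C_G^\times$. It is a central category with product $\otimes_B$, and the free module functor $F$ is monoidal.

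**Theorem 4.2.** Suppose that $\dim J_h=\chi(\partial h)$ for all $h$, for some character $\chi\colon G\to\{\pm1\}$. Then $\mathcal S_J$ is gaugeable. After multiplying the spherical structure of $\mathcal C_G^\times$ by $\chi$, we have
$$\mathcal C_{\mathbb A}\cong B\text{-Mod}^{\mathrm{loc}}\big((\mathcal C_G^\times)^G\big).$$
If $J_h\not\cong\mathbb 1$ for all $h\neq e$, the existence of $\chi$ is also necessary for gaugeability.

*Proof.* We may assume that $\chi=1$. Then $B$ is commutative and symmetric, so it has trivial twist, and $\mathcal S_J$ and $F$ are pivotal.

Morphisms $FX\to FY$ are maps $X\to BY$. For $f\colon U\to BV$ put $E(f)=(\varepsilon\otimes1)f$. The counit is a morphism in the centre, so it slides over all strands. Thus (3.5) for free modules follows from (3.5) in $\mathcal C_G^\times$, and it extends to retracts.

Let $(P,w)$ be as in Theorem 4.1. Let $M$ be a $B$-module with action $\lambda$ and coaction $\delta$, and let $b$ be a basis of $(P,M)$ in $\mathcal C_G^\times$. The bijections $f\mapsto\lambda(1\otimes f)$ and $g\mapsto(1\otimes g)\delta$ onto module maps preserve the pairing, since $(\varepsilon\otimes1)\delta=1$. So they turn $b,\bar b$ into a basis of $(FP,M)$.

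Condition (3.3) for $(FP,Fw)$ now reduces to $\lambda\delta=1$, which holds. The dimension is $|G|$, so Theorem 3.7 applies.

By [Sa, Cor. 4.5], the centre of $\mathcal S_J$ is the category of local $B$-modules in the centre of $\mathcal C_G^\times$. Under this equivalence the half-braiding with $FX$ is the half-braiding with $X$. So it restricts to the relative centres, and Theorem 4.1 gives the formula.

For the converse, the assumption on $J$ makes $\mathcal S_J$ a fusion category. If it is gaugeable, then it is spherical in the usual sense, as in the proof of Theorem 4.5 below. The failure of $F$ to be pivotal is a monoidal automorphism $\kappa$ of $F$ which is trivial on $\mathcal C$.

For non-zero $X,Y\in\mathcal C_g$ we have $\kappa_X\otimes\kappa_{Y^*}=1$, so $\kappa$ is a scalar $\chi(g)$ on $\mathcal C_g$. Monoidality makes $\chi$ a character, and sphericality of both categories gives $\chi^2=1$. Finally, $F(J_h)\cong\mathbb 1$ gives $\chi(\partial h)\dim J_h=1$. ∎

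The algebra of this orbifold datum is $\bigoplus_{g,h}m^*_{\partial(h)g}J_hm_g$, as in the candidate of [CH, Sect. 3.1]. If all dimensions in $\mathcal C_G^\times$ are positive, the condition of Theorem 4.2 holds automatically.

### 4.3 Undoing the Gauging

Write $Z_2$ for the Müger centre. Let $\mathcal C$ be a finite ribbon tensor category over an algebraically closed field, and let $\mathbb A$ be simple. Then $\mathcal S_{\mathbb A}$ is an indecomposable finite multitensor category.

Choose a simple summand $e$ of its unit, and put $\mathcal S_0=e\mathcal S_{\mathbb A}e$. The functor $Z\mapsto eZe$ is a braided equivalence $Z(\mathcal S_{\mathbb A})\to Z(\mathcal S_0)$ [KZ2, Thm. 2.5.1], and it is pivotal. Let $\mathcal I\subset Z(\mathcal S_0)$ be the closure of $\iota(\mathcal C)$ under subquotients.

**Proposition 4.3.** We have $\mathrm{FPdim}\,Z_2(\mathcal C_{\mathbb A})\le\mathrm{FPdim}\,Z_2(\mathcal C)$, with equality iff $\iota\colon\mathcal C\to\mathcal I$ is an equivalence. In particular, if $\mathcal C$ is modular, then so is $\mathcal C_{\mathbb A}$.

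*Proof.* The centre $Z(\mathcal S_0)$ is non-degenerate, and every tensor subcategory of it which is closed under subquotients equals its double centraliser [EGNO, Prop. 8.6.3], [Sh1, Thms. 1.1, 4.9]. By Theorem 5.1, $\mathcal C_{\mathbb A}$ is the reversed centraliser of $\mathcal I$. So it is a finite tensor category, and $Z_2(\mathcal C_{\mathbb A})=Z_2(\mathcal I)$.

We use three facts about a surjective tensor functor $\mathcal A\to\mathcal B$ between finite tensor categories [EGNO, Thm. 6.1.16, Lem. 6.2.4, Prop. 6.3.4]:

- The counit of the adjunction with its right adjoint is epic.
- The right adjoint sends $\mathbb 1$ to an object of Frobenius–Perron dimension $\mathrm{FPdim}\,\mathcal A/\mathrm{FPdim}\,\mathcal B$.
- This ratio is at least 1, with equality only for equivalences.

Let $\iota_*$ be right adjoint to $\iota\colon\mathcal C\to\mathcal I$. Under $\iota_*(Y)U\cong\iota_*(Y\iota(U))$, double braidings correspond. So $\iota_*$ preserves transparent objects, and $\iota$ restricts to a surjective functor $Z_2(\mathcal C)\to Z_2(\mathcal I)$ with the same right adjoint. Therefore
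$$\frac{\mathrm{FPdim}\,Z_2(\mathcal C)}{\mathrm{FPdim}\,Z_2(\mathcal I)}=\mathrm{FPdim}\,\iota_*(\mathbb 1)=\frac{\mathrm{FPdim}\,\mathcal C}{\mathrm{FPdim}\,\mathcal I},$$
and the third fact finishes the proof. ∎

For the rest of this subsection, $\mathcal C$ is a ribbon fusion category over $\mathbb C$. We write $d_X$ for the dimension of an object and $\mathrm{Dim}$ for global dimension.

**Lemma 4.4.** Every spherical fusion category $\mathcal S$ with a pivotal braided functor $\mathcal C\to Z(\mathcal S)$ is gaugeable, with $\phi=\mathrm{Dim}\,\mathcal C/\mathrm{Dim}\,\mathcal S$.

*Proof.* Define $t$ by requiring $\mathrm{tr}_{\mathcal C}(h\,t_X(f))=\mathrm{tr}_{\mathcal S}((1\otimes h)f)$ for all $h$. Its axioms, including (L) and (R), follow from cyclicity and sphericality of $\mathrm{tr}_{\mathcal S}$.

For simple objects $x,y,U$, choose a vector space basis $b_i$ of $\mathcal S(xU,y)$, and $\bar b_i\in\mathcal S(y,xU)$ with $\mathrm{tr}(\bar b_ib_j)=\delta_{ij}d_U$. Summing over $U$ and $i$ gives a basis of $(x,y)$, and $b_i\bar b_i=d_U/d_y$.

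Take $P=\bigoplus x$ and $w=\bigoplus d_x/\mathrm{Dim}\,\mathcal C$. The left-hand side of (3.3) for $Y=y$ is
$$\frac1{d_y\,\mathrm{Dim}\,\mathcal C}\sum_{x,U}N_{xU}^y\,d_xd_U=1 .$$
Finally, $\mathrm{tr}(w)=\mathrm{Dim}\,\mathcal S/\mathrm{Dim}\,\mathcal C\neq0$. ∎

**Theorem 4.5.** For a simple orbifold datum $\mathbb A$ in $\mathcal C$, the following are equivalent.

1. There is an orbifold datum $\mathbb B$ in $\mathcal C_{\mathbb A}$ with $(\mathcal C_{\mathbb A})_{\mathbb B}\cong\mathcal C$ as ribbon categories.
2. $\mathrm{FPdim}\,Z_2(\mathcal C_{\mathbb A})=\mathrm{FPdim}\,Z_2(\mathcal C)$.
3. The functor $\iota\colon\mathcal C\to Z(\mathcal S_{\mathbb A})$ is fully faithful.

*Proof.* By Proposition 4.3, (2) and (3) are equivalent. Applying it twice shows that (1) implies (2).

Assume (3). We first show that the fusion category $\mathcal S_0$ is spherical. For a basis of $(e,e)$, we have $t_e(\bar b)\neq0$ by (3.2). As $\mathcal C$ is semisimple, there is $h\colon K\to\mathbb 1$ with $t_e((1\otimes h)\bar b)\neq0$. Since $\mathrm{End}(e)=\mathbb C$, it follows that $t_e(1_e)\neq0$. Now (L) and (R) give $\mathrm{tr}_\ell=\mathrm{tr}_r$ in $\mathcal S_0$.

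Let $\mathcal S_0^{\mathrm{mop}}$ be $\mathcal S_0$ with the opposite product. Its centre is $Z(\mathcal S_0)$ with reversed braiding, and contains $\mathcal C_{\mathbb A}$ as a ribbon subcategory. Lemma 4.4 gives an orbifold datum $\mathbb B$ in $\mathcal C_{\mathbb A}$. By Theorem 5.1, $(\mathcal C_{\mathbb A})_{\mathbb B}$ is the double centraliser of $\mathcal I$, which is $\mathcal I\cong\mathcal C$. ∎

Condition (3) is automatic for modular $\mathcal C$ and for 0-form symmetries. These are the cases treated in [Mu] and [CH], respectively.

### 4.4 The TQFT Perspective

For a modular fusion category $\mathcal C$ and a simple orbifold datum $\mathbb A$, the gauged Reshetikhin–Turaev theory is the Reshetikhin–Turaev theory of $\mathcal C_{\mathbb A}$ [CMRSS]. Theorem 4.2 therefore identifies the TQFT obtained by gauging a 2-group symmetry whenever the resulting datum is simple.

In general, $\mathcal S_{\mathbb A}$ can be read as the category of lines on the wall between the original and the gauged theory. Outside the modular fusion case our results are statements about ribbon categories, and we do not construct TQFTs there.

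## 5 Equivalence of the Relative Centre and Orbifolding

In this section we compute $\mathcal C_{\mathbb A}$. Let $\mathcal S=\mathcal S_{\mathbb A}$, and write its product as juxtaposition. To $(Z,\beta)\in Z_{\mathcal C}(\mathcal S)$ we assign the bimodule $L_Z$. We let $\tau_1$ be the associator, and put
$$\tau_2=\beta_M\otimes1_N\colon ZMN\to MZN. \tag{5.1}$$

**Theorem 5.1.** For every orbifold datum $\mathbb A$ in a ribbon category $\mathcal C$, this assignment is an equivalence of ribbon categories
$$Z_{\mathcal C}(\mathcal S_{\mathbb A})\xrightarrow{\ \cong\ }\mathcal C_{\mathbb A}.$$

*Proof.* We first compare the two categories without imposing (T6) and (T7). By Section 3.4, every pair $(X,\tau_1)$ satisfying (T1) is isomorphic to some $L_Z$, and morphisms between such pairs are morphisms in $\mathcal S$.

Condition (T2) says that $\tau_2(M,-)$ is a morphism $L_{ZM}\to L_{MZ}$ in $\mathcal E$. So $\tau_2$ has the form (5.1) for a unique natural isomorphism $\beta$. Condition (T3) says that
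$$\beta_{MN}=(1\otimes\beta_N)(\beta_M\otimes1),$$
so $\beta$ is a half-braiding. Linearity of $\tau_2$ in $M$ says that
$$\beta_{MU}=(1\otimes\sigma_{Z,U})(\beta_M\otimes1),$$
which is equivalent to $\beta_U=\sigma_{Z,U}$. A morphism $L_f$ commutes with $\tau_2$ iff $f$ commutes with $\beta$. Hence the bimodules satisfying (T1)–(T5) form a category which is monoidally equivalent to $Z_{\mathcal C}(\mathcal S)$.

The relative centre is closed under duals and inherits the pivotal structure of $\mathcal S$. The functor $L$ is pivotal, and both $\tau_i$ are natural and monoidal in $(Z,\beta)$. By Lemma 2.3, (T6) and (T7) hold automatically. So we have a pivotal equivalence with $\mathcal C_{\mathbb A}$.

For $X=L_Z$ and $Y=L_{Z'}$, the composite (2.2) is
$$(1\otimes\beta_M^{-1}\otimes1)(\beta_{Z'M}\otimes1)=\beta_{Z'}\otimes1_{MN}.$$
By (O8), its right partial trace over $T$ is $\phi^{-1}L_{\beta_{Z'}}$. The factor $\phi$ in the braiding of $\mathcal C_{\mathbb A}$ cancels $\phi^{-1}$, so the equivalence is braided.

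Twists are determined by the braiding and the pivotal structure, so it remains to check that the left and right twists of $Z$ agree. Take their traces against $f\colon ZU\to ZV$. By (L) and (R), these are the traces over $ZZ$ of $\beta_Z$ composed with $f$ on the second and on the first factor, respectively. They coincide by naturality of $\beta$ and (3.1). Non-degeneracy shows that the twists are equal. ∎
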